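\documentclass[12pt, a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\ho}{\mathring h}
\newcommand{\Ao}{\mathring A}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Optimal Pinching for Ancient Solutions]{Optimal Pinching for Ancient Solutions to the High Codimension Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $n\geq 2$ and every codimension, the largest constant $c$ such that a compact ancient mean curvature flow with $|h|^2\leq (c-\varepsilon)|H|^2$ has to be a shrinking sphere. It is $\frac56$ for surfaces of codimension at least three, and $\frac1{n-1}$ in all other cases. This settles the dimensions $n=2,3$ left open by Lynch and Nguyen, where the optimal constants lie above the Andrews--Baker threshold $\frac4{3n}$. The proof rests on two new rigidity theorems for self-shrinkers.
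\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the rigidity of pinched ancient solutions to the mean curvature flow. These are smooth families of immersions $F:\M^n\times(-\infty,0)\to\R^{n+k}$ such that
\[
\partial_tF=H,
\]
where $H$ is the trace of the second fundamental form $h$. Throughout, $n\geq2$, $k\geq1$, and $\M$ is connected and has no boundary. We write $\M_t$ for the immersed submanifold at time $t$.

Ancient solutions appear when one rescales the flow at a singularity. The simplest have the form $\sqrt{-2t}\,F$, where $F$ is a \emph{self-shrinker}, that is, $H=-F^\perp$. Any minimal submanifold of the sphere of radius $\sqrt n$ about the origin is a self-shrinker. Besides the round sphere, for which $|h|^2=\frac1n|H|^2$, this gives the Veronese surface in $\R^5$, for which $|h|^2=\frac56|H|^2$. Compact examples which are not self-similar include the convex ovals of White \cite{Wh} and Haslhofer--Hershkovits \cite{HH}.

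In codimension one, Huisken and Sinestrari \cite{HS} proved that shrinking spheres are the only compact convex ancient solutions with uniformly pinched principal curvatures. In higher codimension the usual substitute for convexity is the inequality $|h|^2\leq c|H|^2$, which Andrews and Baker \cite{AB} showed to be preserved when $c\leq\frac4{3n}$. Building on their estimates, Lynch and Nguyen \cite{LN} proved that a compact ancient solution with $H\neq0$ and
\[
|h|^2\leq\Big(\min\Big\{\frac4{3n},\frac1{n-1}\Big\}-\varepsilon\Big)|H|^2
\]
is a family of shrinking spheres (see also Risa and Sinestrari \cite{RS}). They observed that the constant is optimal for $n\geq4$. They also suggested that the values $\frac23$ and $\frac49$ for $n=2$ and $n=3$ might be improved, with the Veronese surface giving the upper bound $\frac56$ when $n=2$.

Much has since been learned below the threshold $\frac4{3n}$. Following the planarity estimate of Naff \cite{Na} and its extensions by Lee, Naff and Zhu \cite{LNZ} and Lynch \cite{Ly}, Ruatta \cite{Ru} classified all space-time proper ancient solutions with $|h|^2\leq(\frac4{3n}-\varepsilon)|H|^2$. Impera, Rimoldi and Ruatta \cite{IRR} classified properly immersed self-shrinkers with $|h|^2\leq\frac4{3n}|H|^2$. Other preserved conditions were found by Baker and Nguyen \cite{BN}, for surfaces in $\R^4$ pinched by their normal curvature, and by Chow \cite{Ch}, for $n\geq10$. To our knowledge, $\frac23$ and $\frac49$ have remained the best constants available in arbitrary codimension.

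Our main result gives the optimal constant for every $n$ and $k$.

\begin{theorem}\label{thm_main}
Let $F:\M^n\times(-\infty,0)\to\R^{n+k}$ be a compact ancient solution to mean curvature flow. Suppose that for some $\varepsilon>0$ and all $t<0$,
\begin{equation}\label{eqn_main}
|h|^2\leq(c_{n,k}-\varepsilon)|H|^2,
\qquad
c_{n,k}:=\begin{cases}\dfrac56,&\text{if $n=2$ and $k\geq3$},\\[3mm] \dfrac1{n-1},&\text{otherwise}.\end{cases}
\end{equation}
Then $\M_t$ is a family of shrinking spheres. For every $n$ and $k$, the statement is false with $\varepsilon=0$.
\end{theorem}

The new cases are $n=2,3$ with $k\geq2$. The constant $\frac49$ becomes $\frac12$, and $\frac23$ becomes $1$ in $\R^4$ and $\frac56$ in all higher codimensions. Compactness may be replaced by completeness and bounded curvature of each timeslice, if one excludes static planes (Lemma \ref{lem_compact}).

For surfaces we prove more: the constant $\frac56$ is needed only on average, and only along a sequence of times. By a \emph{blow-down} of $F$ we mean a smooth limit, up to diffeomorphisms of $\M$, of immersions $(-2t_j)^{-1/2}F(\cdot,t_j)$ with $t_j\to-\infty$.

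\begin{theorem}\label{thm_surface}
Let $F:\M^2\times(-\infty,0)\to\R^{2+k}$ be a compact ancient solution with $|h|^2\leq(1-\varepsilon)|H|^2$ for some $\varepsilon>0$. If $\M_t$ is not a family of shrinking spheres, then $k\geq3$ and
\[
\liminf_{t\to-\infty}\frac{\int_{\M_t}|h|^2\,d\mu}{\int_{\M_t}|H|^2\,d\mu}\geq\frac56.
\]
If moreover $|h|^2\leq\frac56|H|^2$ everywhere, then blow-downs exist and the image of each is a Veronese surface.
\end{theorem}

The estimates of \cite{AB}, on which \cite{LN} relies, are not available in this range. The reaction terms in the evolution of $|h|^2-c|H|^2$ lose their sign when $c>\frac4{3n}$, and for surfaces so do the gradient terms when $c>\frac34$. We pass instead to a blow-down, and use integral identities which hold only on self-shrinkers. For surfaces this leads to a sharp lower bound for the Willmore energy (Theorem \ref{thm_willmore}). For $n\geq3$ it leads to the following improvement of the constant $\frac4{3n}$ in \cite{IRR}.

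\begin{theorem}\label{thm_shrinker}
A properly immersed self-shrinker $\M^n\to\R^{n+k}$, $n\geq3$, with $|h|^2\leq\frac3{2n}|H|^2$ is either a plane or a product $\Sph^d\times\R^{n-d}$ with a round sphere of dimension $\frac{2n}3\leq d\leq n$.
\end{theorem}

Note that $\frac1{n-1}\leq\frac3{2n}$ for $n\geq3$, with equality when $n=3$. We stress that \eqref{eqn_main} is assumed at all times. We make no claim about the forward evolution of initial data satisfying it.

Section 2 fixes notation and collects the equations we need. The two theorems on self-shrinkers are proven in Section 3. In Section 4 we deduce Theorems \ref{thm_main} and \ref{thm_surface}, together with a result for weakly pinched solutions of type I. Section 5 contains an application to flows in the sphere.

\section{Preliminaries}

We work in local orthonormal frames $\{e_i\}$ and $\{\nu_\alpha\}$ for the tangent and normal bundles, and sum over repeated Latin indices. Normal-valued tensors are differentiated with the normal connection. We write $h_\alpha=\ip h{\nu_\alpha}$ and $\ho=h-\frac1ngH$. Where $H\neq0$ we use the decomposition of \cite{AB,Na},
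\[
\nu=\frac H{|H|},\qquad h=A\nu+B,\qquad \omega_i=\nabla_i\nu .
\]
Here $A$ is real-valued, with trace $|H|$ and traceless part $\Ao$. The tensors $B$ and $\omega$ take values in the orthogonal complement $E$ of $\nu$ in the normal bundle, and $B$ is traceless. We denote by $B_\alpha$ the components of $B$ in an orthonormal frame for $E$.

\subsection{Simons' identity and the reaction terms}
Let $\N$ be the normal-valued tensor with components
\[
\N_\alpha=\sum_\beta\big(\ip{h_\alpha}{h_\beta}h_\beta+[h_\beta,[h_\beta,h_\alpha]]\big).
\]
We recall from \cite{AB} that $(\nabla_t-\Delta)h=\N$ along the flow, and that on any submanifold of Euclidean space
\begin{equation}\label{eqn_simons}
\Delta h_{ij}=\nabla_i\nabla_jH+\ip H{h_{il}}h_{lj}-\N_{ij},\qquad|\nabla h|^2\geq\frac3{n+2}|\nabla H|^2.
\end{equation}
With the abbreviations
\[
W=A_{ij}B_{ij},\quad D=\sum_\alpha|[A,B_\alpha]|^2,\quad
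R_B=\sum_{\alpha,\beta}\big(\ip{B_\alpha}{B_\beta}^2+|[B_\alpha,B_\beta]|^2\big),
\]
the definition of $\N$ gives
\begin{equation}\label{eqn_N}
\begin{gathered}
\tr\N=|H|(|A|^2\nu+W),\qquad\ip\N B=|W|^2+D+R_B,\\
\ip\N\ho=|A|^2|\Ao|^2+2|W|^2+2D+R_B.
\end{gathered}
\end{equation}
We will use the inequalities
\begin{equation}\label{eqn_alg}
2|W|^2+D\leq2|\Ao|^2|B|^2,\qquad R_B\leq\frac32|B|^4.
\end{equation}
The second is due to Li and Li \cite[Theorem 1]{LL}. For the first, diagonalise $\Ao$, with eigenvalues $\lambda_i$. Then $|W|^2\leq|\Ao|^2\sum_i|B_{ii}|^2$, while $D=\sum_{i\neq j}(\lambda_i-\lambda_j)^2|B_{ij}|^2\leq2|\Ao|^2\sum_{i\neq j}|B_{ij}|^2$.

\subsection{Consequences of pinching}
By the Gauss equation, the sectional curvature $K_{12}$ of the plane spanned by $e_1$ and $e_2$ satisfies (cf. \cite[Section 3]{LN})
\begin{equation}\label{eqn_sec}
\begin{split}
2K_{12}={}&\frac{|H|^2}{n-1}-|h|^2+\Big|h_{11}+h_{22}-\frac H{n-1}\Big|^2\\
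&+\sum_{l\geq3}\Big|h_{ll}-\frac H{n-1}\Big|^2+2\sum_{i<j,\ j\geq3}|h_{ij}|^2.
\end{split}
\end{equation}
For surfaces this says that the Gauss curvature is $K=\frac12(|H|^2-|h|^2)$.

Preservation of pinching enters only through the following lemma.

\begin{lemma}\label{lem_round}
A compact ancient solution which has a totally umbilic blow-down is a family of shrinking spheres.
\end{lemma}

\begin{proof}
Fix $c\in(\frac1n,\frac4{3n})$. The blow-down is a round sphere, so $|h|^2<c|H|^2$ on $\M_{t_j}$ for a sequence $t_j\to-\infty$. This inequality is preserved by compact flows \cite[Theorem 2]{AB}, and therefore holds at all times. Letting $c\to\frac1n$ gives $\ho\equiv0$.
\end{proof}

\subsection{Self-shrinkers}
Let $F$ be a self-shrinker and let $X=F^\top=\nabla\frac12|F|^2$. The tangential and normal parts of the derivative of $F=X-H$ are
\begin{equation}\label{eqn_first}
\nabla_iX_j=g_{ij}-\ip H{h_{ij}},\qquad\nabla_iH=h_{ij}X_j.
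\end{equation}
Differentiating again, and using the Codazzi equation and \eqref{eqn_simons}, we obtain
\begin{equation}\label{eqn_Lh}
\mathcal Lh=h-\N,\qquad\mathcal L:=\Delta-\nabla_X.
\end{equation}

\begin{lemma}\label{lem_nonzero}
On a self-shrinker with $|h|^2\leq c|H|^2$ for some constant $c$, either $h\equiv0$ or $H$ vanishes nowhere. If $H$ vanishes nowhere and $B\equiv0$, then the self-shrinker lies in an $(n+1)$-dimensional subspace.
\end{lemma}

\begin{proof}
By \eqref{eqn_first} we have $|\nabla H|\leq\sqrt c\,|X||H|$, and Gr\"onwall's inequality along curves gives the first claim. If $B\equiv0$, then $\omega\equiv0$ by \eqref{eqn_first}. The space $T\M\oplus\R\nu$ is then constant, and it contains $F=X-H$.
\end{proof}

\section{Pinched Self-Shrinkers}

\subsection{Surfaces}
On a minimal surface in a sphere, the Codazzi equation is a Cauchy--Riemann equation for the second fundamental form. This underlies Calabi's theory of minimal two-spheres \cite{Ca}, which in turn follows Hopf's use of holomorphic differentials. On a self-shrinker, $B$ solves a Cauchy--Riemann equation with a conjugate-linear term of order zero. Our first lemma shows that the usual degree inequality survives such a term with no loss.

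For a real vector bundle $E$ with a metric connection $\nabla^E$ over a surface, let $\|R^E\|$ be the operator norm of the curvature $R^E=R^E(e_1,e_2)$. For $\xi,\zeta\in E$ we write $\xi\wedge\zeta$ for the map $\ip\zeta\cdot\,\xi-\ip\xi\cdot\,\zeta$. Its operator norm is $|\xi\wedge\zeta|=(|\xi|^2|\zeta|^2-\ip\xi\zeta^2)^{1/2}$.

\begin{lemma}\label{lem_degree}
Let $E$ be such a bundle over a compact oriented surface, and let $B$ be a smooth traceless symmetric $E$-valued two-tensor whose zero set has measure zero. If $\nabla^E_iB_{ij}=T_{jlm}B_{lm}$ for a smooth real-valued tensor $T$, then
\[
2\int K\,d\mu\leq\int\|R^E\|\,d\mu.
\]
\end{lemma}

\begin{proof}
In a positively oriented frame set $\xi=B_{11}$, $\zeta=B_{12}$ and $\psi=\xi-\ii\zeta$. Rotating the frame by an angle $\vartheta$ multiplies $\psi$ by $e^{2\ii\vartheta}$. Thus $\psi$ is a section of the tensor product of $E$ with a Hermitian line bundle. For the induced connection, the Ricci identity reads
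\begin{equation}\label{eqn_ricci}
\ii(\nabla^2_{12}-\nabla^2_{21})\psi=-2K\psi+\ii R^E\psi.
\end{equation}
The hypothesis gives
\begin{equation}\label{eqn_CR}
\nabla_1\psi+\ii\nabla_2\psi=\nabla^E_iB_{i1}-\ii\nabla^E_iB_{i2}=a\psi+b\bar\psi,
\end{equation}
with complex coefficients satisfying $|a|^2+|b|^2\leq C$.

We use a smoothing of the logarithm of the classical Lie norm on $\mathbb C^r$, where $r$ is the rank of $E$. Let a dot denote the complex bilinear product. For $\delta>0$ and $z\in\mathbb C^r$ put
\[
\rho=|z|^2+\delta,\qquad w=z\cdot z,\qquad s=\sqrt{\rho^2-|w|^2},\qquad\Phi(z)=\log(\rho+s).
\]
Since $|w|\leq|z|^2$, we have
\begin{equation}\label{eqn_s}
s^2\geq\delta^2+2\delta|z|^2.
\end{equation}
Hence $\Phi$ is smooth. It is invariant under $O(r)$ and under multiplication by unit complex numbers. Its holomorphic derivative and its Levi form $\Lambda(v)=\partial_v\bar\partial_v\Phi$ are
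\begin{align}
\partial\Phi(v)&=\frac1s\Big(v\cdot\bar z-\frac{\bar w\,(v\cdot z)}{\rho+s}\Big),\label{eqn_dPhi}\\
s\Lambda(v)&=|v|^2-\frac{\rho\,|v\cdot\bar z|^2+\rho\,|v\cdot z|^2-2\operatorname{Re}\big(w\,(v\cdot\bar z)\,\overline{(v\cdot z)}\big)}{s^2}.\notag
\end{align}
The vectors $(z,\sqrt\delta,0)$ and $(\bar z,0,\sqrt\delta)$ in $\mathbb C^{r+2}$ have squared length $\rho$ and Hermitian product $w$. Inverting their Gram matrix, we see that $s\Lambda(v)$ is the squared distance from $(v,0,0)$ to their span. Consequently
\begin{equation}\label{eqn_levi}
\Lambda\geq0,\qquad\Lambda(az+b\bar z)\leq(|a|^2+|b|^2)\frac\delta s.
\end{equation}

We now evaluate at $z=\psi$. By the invariance of $\Phi$, the expression $\sigma=\partial\Phi(\nabla\psi)$ is a globally defined complex one-form. The holomorphic Hessian of $\Phi$ is symmetric and drops out of $d\sigma$, leaving
\begin{equation}\label{eqn_stokes}
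\begin{split}
\ii\,d\sigma(e_1,e_2)={}&\partial\Phi\big(\ii(\nabla^2_{12}-\nabla^2_{21})\psi\big)\\
&+\tfrac12\Lambda(\nabla_1\psi+\ii\nabla_2\psi)-\tfrac12\Lambda(\nabla_1\psi-\ii\nabla_2\psi).
\end{split}
\end{equation}
Since $R^E$ is skew, $R^E\psi\cdot\psi=0$. Moreover $s^2\geq|\psi|^4-|w|^2=4|\xi\wedge\zeta|^2$. So \eqref{eqn_dPhi} yields
\[
\partial\Phi(\psi)=1-\frac\delta s,\qquad
\partial\Phi(\ii R^E\psi)=-\frac{2\ip{R^E\xi}\zeta}s\leq\frac{2|\xi\wedge\zeta|}s\|R^E\|\leq\|R^E\|.
\]
Integrating \eqref{eqn_stokes} and using \eqref{eqn_ricci}, \eqref{eqn_CR} and \eqref{eqn_levi}, we arrive at
\[
2\int K\Big(1-\frac\delta s\Big)d\mu\leq\int\|R^E\|\,d\mu+\frac C2\int\frac\delta s\,d\mu.
\]
By \eqref{eqn_s}, $\delta/s$ is at most one, and tends to zero with $\delta$ wherever $\psi\neq0$. The claim follows by dominated convergence.
\end{proof}

A minimal two-sphere in the unit sphere which is not totally geodesic has area at least $12\pi$ \cite{Ca}. The next theorem reduces to this bound when $X=0$.

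\begin{theorem}\label{thm_willmore}
Let $F:\Sph^2\to\R^{2+k}$ be a self-shrinker whose mean curvature vector vanishes nowhere. If $F$ is not a round sphere, then $k\geq3$ and
\[
\int|H|^2\,d\mu\geq48\pi+2\int\frac{\det A}{|H|^2}|X|^2\,d\mu.
\]
\end{theorem}

\begin{proof}
Compact mean convex self-shrinking hypersurfaces of dimension at least two are round \cite[Theorem 4.1]{Hu}, so $B\not\equiv0$ by Lemma \ref{lem_nonzero}. A self-shrinker is locally the graph of a solution to an analytic elliptic system, and so is real analytic \cite{Mo}. The zero set of $B$ therefore has measure zero.

Splitting \eqref{eqn_first} and the Codazzi equation $\nabla_ih_{ij}=\nabla_jH$ into their components along $\nu$ and $E$, we find
\begin{align}
\nabla_i|H|&=A_{ij}X_j,&\nabla_iA_{ij}&=\nabla_j|H|+\ip{B_{ij}}{\omega_i},\label{eqn_nu}\\
|H|\omega_i&=B_{ij}X_j,&\nabla^E_iB_{ij}&=(|H|g_{ij}-A_{ij})\omega_i.\label{eqn_E}
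\end{align}
By \eqref{eqn_E}, Lemma \ref{lem_degree} applies to $B$. To compute $R^E$, regard $E$ as a subbundle of the flat bundle $\Sph^2\times\R^{2+k}$. The Euclidean derivative of a section $\eta$ is $\nabla^E_i\eta-\ip\eta{B_{il}}e_l-\ip\eta{\omega_i}\nu$. Hence, with $\xi=B_{11}$ and $\zeta=B_{12}$,
\[
R^E=B_{1l}\wedge B_{2l}+\omega_1\wedge\omega_2=\Big(2+\frac{|X|^2}{|H|^2}\Big)\xi\wedge\zeta,
\]
where we used $|H|\omega_1=X_1\xi+X_2\zeta$ and $|H|\omega_2=X_1\zeta-X_2\xi$. If $k\leq2$ then $E$ has rank at most one and $R^E=0$. This contradicts Lemma \ref{lem_degree}, because $\int K\,d\mu=4\pi$. So $k\geq3$, and as $4|\xi\wedge\zeta|\leq|B|^2$, the lemma gives
\begin{equation}\label{eqn_degree}
8\int K\,d\mu\leq\int\Big(2+\frac{|X|^2}{|H|^2}\Big)|B|^2\,d\mu.
\end{equation}

It remains to deal with the term containing $X$. In two dimensions $\ip{B_{ij}}{B_{il}}=\frac12|B|^2g_{jl}$, so \eqref{eqn_nu} and \eqref{eqn_E} imply
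\[
\nabla_i\Ao_{ij}=\frac12A_{jl}X_l+\frac{|B|^2}{2|H|}X_j.
\]
We also have $\Ao_{ij}\nabla_iX_j=-|H||\Ao|^2$ by \eqref{eqn_first}, and $(\frac12|H|I-\Ao)A=(\det A)I$. Therefore
\begin{align*}
\dv\frac{\Ao X}{|H|}&=\frac{\ip{AX}X}{2|H|}+\frac{|B|^2|X|^2}{2|H|^2}-\frac{\ip{\Ao X}{AX}}{|H|^2}-|\Ao|^2\\
&=\Big(\det A+\frac12|B|^2\Big)\frac{|X|^2}{|H|^2}-|\Ao|^2.
\end{align*}
We integrate this identity and substitute into \eqref{eqn_degree} to obtain
\[
8\int K\,d\mu+2\int\frac{\det A}{|H|^2}|X|^2\,d\mu\leq2\int(|\Ao|^2+|B|^2)\,d\mu=\int(|H|^2-4K)\,d\mu.
\]
Since $12\int K\,d\mu=48\pi$, this is the stated inequality.
\end{proof}

\subsection{Higher dimensions}
As in the classification of mean convex self-shrinkers \cite{Hu,CM} and its high codimension versions \cite{Sm,IRR}, we divide by $|H|$ and integrate against a weighted measure. On a self-shrinker with $H\neq0$, let
\[
p=\nabla\log|H|,\qquad dm=|H|^2e^{-|F|^2/2}\,d\mu.
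\]
The divergence and Laplacian associated with $m$ are $\dv_mZ=\dv Z+\ip{2p-X}Z$ and $\Delta_m=\mathcal L+2\nabla_p$. We write
\[
\hat h=\frac\ho{|H|}=\hat A\nu+\hat B,\qquad\nabla_l\hat h_{ij}=P_{ijl}\,\nu+Q_{ijl},\qquad S_{ijl}=\ip{\hat B_{ij}}{\omega_l},
\]
where $\hat B$ and $Q$ take values in $E$. Like Naff \cite{Na}, we give $B$ a separate role. The last term of the following vector field is chosen to cancel the mixed gradient terms which this creates.

\begin{lemma}\label{lem_identity}
The vector field $Z_l=\ip{\nabla_l\hat h}{\hat h}+\ip{\nabla_l\hat h}{\hat B}+\hat A_{ij}S_{ijl}$ satisfies
\[
\dv_mZ=|P|^2+2|Q|^2+|S|^2-2|\hat h|^2|\omega|^2+\frac{2|A|^2|B|^2-4|W|^2-3D-2R_B}{|H|^2}.
\]
\end{lemma}

\begin{proof}
Tracing \eqref{eqn_Lh} and pairing with $\nu$ gives $\mathcal L|H|=(1-|A|^2+|\omega|^2)|H|$. For any tensor $T$ we have $\mathcal L(|H|T)=|H|\Delta_mT+T\mathcal L|H|$. Hence
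\[
\Delta_m\frac h{|H|}=\frac{(|A|^2-|\omega|^2)h-\N}{|H|},\qquad\Delta_m\nu=-|\omega|^2\nu-W,
\]
the second equation being the trace of the first. Differentiating $\hat A=\ip{\hat h}\nu$ and $\hat B=\hat h-\hat A\nu$ gives
\[
\nabla\hat A=P+S,\qquad\nabla\hat B=Q-\hat A\otimes\omega-S\nu.
\]
Denote the three terms of $Z$ by $Z^1$, $Z^2$ and $Z^3$. With the help of \eqref{eqn_N} we compute
\begin{align*}
\dv_mZ^1&=|P|^2+|Q|^2-|\hat h|^2|\omega|^2+\frac{|A|^2|B|^2-2|W|^2-2D-R_B}{|H|^2},\\
\dv_mZ^2&=|Q|^2-\ip Q{\hat A\otimes\omega}-\ip PS-|\hat B|^2|\omega|^2+\frac{|A|^2|B|^2-|W|^2-D-R_B}{|H|^2},\\
\dv_mZ^3&=|S|^2+\ip Q{\hat A\otimes\omega}+\ip PS-|\hat A|^2|\omega|^2-\frac{|W|^2}{|H|^2}.
\end{align*}
The lemma follows on adding these.
\end{proof}

\begin{lemma}\label{lem_kato}
Let $\G=|P|^2+2|Q|^2+|S|^2$. If $n\geq3$ and $|\hat h|^2\leq\frac1{2n}$, then
\[
\G\geq\frac{77}{75n}|\omega|^2,
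\]
and $p=0$ wherever $\G=0$.
\end{lemma}

\begin{proof}
For a tensor $T_{ijl}$ which is symmetric and traceless in $i,j$, write $T'_j=T_{iji}$. The tensor $Y_{ijl}=\frac12(g_{il}T'_j+g_{jl}T'_i)-\frac1ng_{ij}T'_l$ satisfies $\ip TY=|T'|^2$ and $|Y|^2=\frac{(n-1)(n+2)}{2n}|T'|^2$. Applying Cauchy--Schwarz with $T=P,Q,S$, we get
\begin{equation}\label{eqn_trace}
\G\geq\frac{2n}{(n-1)(n+2)}\big(|P'|^2+2|Q'|^2+|S'|^2\big).
\end{equation}
Let $\theta=\frac{n-1}n$. The Codazzi equation $\nabla_i\ho_{ij}=\theta\nabla_jH$ is equivalent to
\begin{equation}\label{eqn_PQ}
P'=\theta p-\hat Ap,\qquad Q'=\theta\omega-\hat Bp.
\end{equation}
A traceless symmetric two-tensor $U$ satisfies $|Uv|^2\leq\theta|U|^2|v|^2$. Setting $x=|\hat A|/\sqrt\theta$, which is at most $\frac12$, we deduce
\[
|P'|\geq\theta(1-x)|p|,\qquad|S'|\leq\sqrt\theta\,|\hat B||\omega|.
\]
The first of these proves the claim about $p$.

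We may now assume $\omega\neq0$. Define $y$ by $|S'|=\theta y|\omega|$, and let $r=y^2/(1-x)^2$. Then
\[
x^2+y^2\leq\frac{|\hat h|^2}\theta\leq\frac1{2(n-1)}\leq\frac14.
\]
It follows that $y^2\geq\frac r4$. It also follows that $(1-x)^2-3y^2\geq(2x-\frac12)^2\geq0$, so $r\leq\frac13$. Pairing the second equation in \eqref{eqn_PQ} with $\omega$ gives $\theta|\omega|^2=\ip{Q'}\omega+\ip{S'}p$, whence
\[
\theta|\omega|\leq|Q'|+\theta y|p|\leq|Q'|+\sqrt r\,|P'|\leq\Big(\frac12+r\Big)^{1/2}\big(2|Q'|^2+|P'|^2\big)^{1/2}.
\]
Therefore
\[
|P'|^2+2|Q'|^2+|S'|^2\geq\Big(\frac2{1+2r}+\frac r4\Big)\theta^2|\omega|^2\geq\frac{77}{60}\theta^2|\omega|^2,
\]
since the bracket is decreasing on $[0,\frac13]$. We insert this into \eqref{eqn_trace} and use
\[
\frac{2n\theta^2}{(n-1)(n+2)}=\frac{2(n-1)}{n(n+2)}\geq\frac4{5n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_shrinker}]
If $\M$ is not a plane then $H$ vanishes nowhere, by Lemma \ref{lem_nonzero}. The pinching condition says that $|\Ao|^2+|B|^2\leq\frac1{2n}|H|^2$. By \eqref{eqn_alg},
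\[
2|A|^2|B|^2-4|W|^2-3D-2R_B\geq|B|^2\Big(\frac2n|H|^2-4|\Ao|^2-3|B|^2\Big)\geq|B|^4.
\]
By Lemma \ref{lem_kato}, $2|\hat h|^2|\omega|^2\leq\frac1n|\omega|^2\leq\frac{75}{77}\G$. So Lemma \ref{lem_identity} gives
\[
\dv_mZ\geq\frac2{77}\G+\frac{|B|^4}{|H|^2}.
\]
We also have $|Z|\leq C\sqrt\G$. Multiplying by $\varphi^2$, where $\varphi$ has compact support, integrating by parts and applying Young's inequality, we obtain
\[
\int\varphi^2\Big(\frac1{77}\G+\frac{|B|^4}{|H|^2}\Big)dm\leq C\int|\nabla\varphi|^2\,dm.
\]
If $\M$ is compact we take $\varphi=1$. In general $m(\M)<\infty$, because $|H|\leq|F|$ and properly immersed self-shrinkers have at most Euclidean volume growth \cite{DX}. We then let $\varphi$ be a cutoff function of $|F|/R$ and send $R\to\infty$.

In either case $\G$ and $B$ vanish identically, and hence so do $p$ and $\omega$. Thus $\nabla h=0$, and $\M$ is a hypersurface of an $(n+1)$-dimensional subspace. A complete non-flat hypersurface with parallel second fundamental form covers a product $\Sph^d\times\R^{n-d}$ \cite{La}. On this product $|h|^2=\frac1d|H|^2$, so $d\geq\frac{2n}3\geq2$ and the covering is trivial.
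\end{proof}

\section{Ancient Solutions in Euclidean Space}

We first show that an ancient solution has compact self-shrinking blow-downs as soon as
\begin{equation}\label{eqn_pinch}
|h|^2\leq\Big(\frac1{n-1}-\varepsilon\Big)|H|^2
\end{equation}
for some $\varepsilon>0$. The idea of excluding type-II behaviour by means of a compactness theorem is taken from \cite{HS,LN}. We give the details because the preservation estimates used there are not available here. We use without further comment the interior derivative estimates for the flow, and the compactness theorems for immersions and flows with bounded curvature (see \cite{AB,Br}).

\begin{lemma}\label{lem_compact}
Consider a solution to mean curvature flow on an open time interval, whose timeslices are complete, have bounded curvature and satisfy \eqref{eqn_pinch}. If $h$ is not identically zero, then $\M$ is compact.
\end{lemma}

\begin{proof}
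Let $n\geq3$. The function $q=\frac1{n-1}|H|^2-|h|^2$ is at least $\varepsilon|h|^2$. Since $\frac1{n-1}\leq\frac3{n+2}$, the gradient inequality in \eqref{eqn_simons} gives
\[
(\partial_t-\Delta)q\geq-C|h|^4\geq-C\varepsilon^{-1}|h|^2q.
\]
By the strong maximum principle there is a timeslice on which $q>0$, and so $H\neq0$, everywhere. A complete submanifold of dimension $n\geq3$ which satisfies \eqref{eqn_pinch} and has bounded, nowhere vanishing mean curvature is compact. This is shown in \cite[Section 3]{LN}, as a consequence of a theorem of Ni and Wu \cite{NW}.

Let $n=2$, and suppose that $\M$ is not compact. Passing to a double cover, we may assume it is oriented. On each timeslice $2K\geq\varepsilon|h|^2$, and the Cohn-Vossen inequality gives $\int K\,d\mu\leq2\pi$. So $|h|^2$ is integrable. By M\"uller and \v Sver\'ak \cite[Section 4]{MS}, a complete immersed surface with this property has finite topology and satisfies
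\[
\int K\,d\mu=2\pi\Big(\chi(\M)-\sum_id_i\Big),
\]
where the integers $d_i\geq1$ are the multiplicities of the ends. As $\chi(\M)\leq1$, the right-hand side is nonpositive. This forces $h\equiv0$, a contradiction.
\end{proof}

We call a compact ancient solution \emph{type I} if $|h|^2\leq C/|t|$ for $t\leq-1$.

\begin{lemma}\label{lem_typeI}
A compact ancient solution satisfying \eqref{eqn_pinch} is of type I.
\end{lemma}

\begin{proof}
Suppose not. Let $(x_j,t_j)$ maximise $(t+j)(-1-t)|h|^2$ on $\M\times[-j,-1]$, and call the maximum $\Theta_j$. For each fixed $(x,t)$ with $t<-1$ we have $\liminf_j\Theta_j/j\geq(-1-t)|h(x,t)|^2$, so $\Theta_j/j\to\infty$. Set $L_j=|h(x_j,t_j)|^2$. Both $a_j=(t_j+j)L_j$ and $b_j=(-1-t_j)L_j$ are at least $\Theta_j/j$. The flows
\[
F_j(\cdot,\tau)=\sqrt{L_j}\,\big(F(\cdot,t_j+\tau/L_j)-F(x_j,t_j)\big),\qquad\tau\in(-a_j,b_j),
\]
satisfy $|h_j(x_j,0)|=1$ and
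\[
|h_j|^2\leq\frac{a_jb_j}{(a_j+\tau)(b_j-\tau)}.
\]
A subsequence therefore converges, with base points $x_j$, to a complete non-flat solution on $\tau\in\R$ which has $|h|\leq1$ and satisfies \eqref{eqn_pinch}. The limit is compact by Lemma \ref{lem_compact}. But no compact solution in Euclidean space exists for all positive times.
\end{proof}

\begin{lemma}\label{lem_blowdown}
Let $F$ be a compact ancient solution of type I. Assume one of the following:
\begin{enumerate}
\item $\mu(\M_t)\leq C|t|^{n/2}$ for $t\leq-1$;
\item $n\geq3$ and $|h|^2\leq\frac1{n-1}|H|^2$;
\item $n=2$ and \eqref{eqn_pinch} holds.
\end{enumerate}
Then every sequence $t_j\to-\infty$ has a subsequence which defines a blow-down $F_\infty:\M\to\R^{n+k}$, and $F_\infty$ is a self-shrinker.
\end{lemma}

\begin{proof}
Let $\tilde F=(-2t)^{-1/2}F$ and $\tau=-\frac12\log(-2t)$, for $t\leq-1$. Integrating $|\partial_tF|\leq C|t|^{-1/2}$ shows that $\tilde F$ is uniformly bounded. Its second fundamental form is uniformly bounded together with each of its derivatives.

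We claim that (2) and (3) each imply (1). By \eqref{eqn_sec} the sectional curvature is nonnegative, so by volume comparison it suffices to bound the intrinsic diameter of $\tilde F$. If this is unbounded, we take a limit based at the midpoints of longer and longer minimising geodesics. We obtain a complete immersion with bounded image, which satisfies the same pinching condition and contains an intrinsic line. Let $e_1$ be the unit tangent of the line. By the splitting theorem, $K_{1j}=0$ along it for all $j\geq2$. In case (3) this gives $h=0$ there. In case (2), applying \eqref{eqn_sec} to $K_{12}$ and $K_{13}$ gives $h_{11}+h_{22}=\frac H{n-1}=h_{22}$. In both cases $h_{11}=0$, so the line is mapped onto a straight line in $\R^{n+k}$. This is impossible for a bounded immersion.

So the area of $\tilde F$ is bounded, and blow-downs exist along subsequences. Huisken's monotonicity formula \cite{Hu} reads
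\[
\frac d{d\tau}\int e^{-|\tilde F|^2/2}\,d\tilde\mu=-\int|\tilde H+\tilde F^\perp|^2e^{-|\tilde F|^2/2}\,d\tilde\mu.
\]
By the bounds above, the right-hand side is integrable near $\tau=-\infty$ and has bounded derivative in $\tau$. It therefore tends to zero, and every blow-down is a self-shrinker.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_surface}]
Given any sequence $t_j\to-\infty$, Lemmas \ref{lem_typeI} and \ref{lem_blowdown} provide a self-shrinking blow-down $F_\infty$ along a subsequence. It satisfies $|h|^2\leq(1-\varepsilon)|H|^2$, so by Lemma \ref{lem_nonzero} it has $H\neq0$ and $K>0$ everywhere. Passing to the double cover if necessary, we may take its domain to be $\Sph^2$. By Lemma \ref{lem_round} it is not round, so Theorem \ref{thm_willmore} applies. Hence $k\geq3$. Since $48\pi=6\int(|H|^2-|h|^2)\,d\mu$, we also have
\begin{equation}\label{eqn_final}
\int(6|h|^2-5|H|^2)\,d\mu\geq2\int\frac{\det A}{|H|^2}|X|^2\,d\mu
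\end{equation}
on $F_\infty$. The Gauss equation gives $\det A=K+\frac12|B|^2>0$. So the scale-invariant ratio $\int|h|^2\,d\mu\big/\int|H|^2\,d\mu$ is at least $\frac56$ on $F_\infty$. As the sequence $t_j$ was arbitrary, this proves the first assertion.

If $|h|^2\leq\frac56|H|^2$, then \eqref{eqn_final} forces $X\equiv0$ and $|h|^2\equiv\frac56|H|^2$ on $F_\infty$. Thus $F_\infty$ is a minimal surface in a sphere. After scaling this sphere to have radius one, the second fundamental form of $F_\infty$ in it has squared length $\frac43$. The only such compact minimal surface is the Veronese surface \cite{Ca,LL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (rigidity)]
For $n=2$ the claim is immediate from Theorem \ref{thm_surface}. For $n\geq3$, Lemmas \ref{lem_typeI} and \ref{lem_blowdown} give a blow-down which is a compact self-shrinker with $|h|^2\leq\frac1{n-1}|H|^2\leq\frac3{2n}|H|^2$. It is a round sphere by Theorem \ref{thm_shrinker}, and we conclude with Lemma \ref{lem_round}.
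\end{proof}

For $n\geq3$ the gap $\varepsilon$ was used only to obtain the type-I bound. The same proof therefore gives the following extension of the result on type-I solutions in \cite[Section 4]{LN}.

\begin{corollary}
Let $F$ be a compact ancient solution of type I, with $n\geq3$. Suppose either that $|h|^2\leq\frac1{n-1}|H|^2$, or that $|h|^2\leq\frac3{2n}|H|^2$ and $\mu(\M_t)\leq C|t|^{n/2}$ for $t\leq-1$. Then $\M_t$ is a family of shrinking spheres.
\end{corollary}

\subsection{Optimality of the constants}
It remains to prove the last sentence of Theorem \ref{thm_main}. As pointed out in \cite{LN}, for every $n\geq2$ one of the ovals in $\R^{n+1}$ constructed in \cite{HH} satisfies $|h|^2\leq\frac1{n-1}|H|^2$. This covers all cases in which $c_{n,k}=\frac1{n-1}$. The shrinking Veronese surface covers $n=2$, $k\geq3$.

One cannot replace \eqref{eqn_main} by the strict inequality $|h|^2<\frac56|H|^2$ either. To see this we use the two-dimensional case of a homogeneous family which also appears in \cite{Ch}. Let $V:\Sph^2\to\Sph^4\subset\R^5$ be the Veronese immersion. It multiplies the unit round metric by $3$, and $\Delta_{\Sph^2}V=-6V$. Define $b(t)>0$ by $b^6+b^2=-4t$, and set
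\[
F(x,t)=\big(b^3V(x),\,bx\big)\in\R^5\times\R^3.
\]
The induced metric is round, with squared radius $R^2=3b^6+b^2$, and $b'=-2b/R^2$. Hence
\[
H=R^{-2}(-6b^3V,-2bx)=\partial_tF,
\]
so $F$ is an ancient solution consisting of embedded spheres. From $K=R^{-2}$ we find
\[
\frac{|h|^2}{|H|^2}=1-\frac{2K}{|H|^2}=\frac{15b^4+1}{18b^4+2}<\frac56.
\]
This solution emerges from the doubly covered Veronese surface and shrinks to a round point. In particular, the solutions in the last part of Theorem \ref{thm_surface} need not be self-similar.

\section{Ancient Solutions in the Sphere}

Rigidity theorems for pinched ancient solutions in a spherical background were obtained in \cite{HS,LN,RS,LXZ}. Any such solution gives rise to a Euclidean one of one higher codimension, to which Theorem \ref{thm_main} can be applied. We record the outcome for surfaces. In the statement, $h$ and $H$ are computed in the unit sphere.

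\begin{theorem}
Let $G:\M^2\times(-\infty,0)\to\Sph^{2+k}$ be a compact ancient solution to mean curvature flow. Suppose there is an $\varepsilon>0$ such that one of the following holds for all times:
\begin{enumerate}
\item $|h|^2\leq(1-\varepsilon)\big(\frac56|H|^2+\frac43\big)$;
\item $k=1$ and $|h|^2\leq(1-\varepsilon)(|H|^2+2)$.
\end{enumerate}
Then $G$ is a shrinking spherical cap or a static totally geodesic sphere.
\end{theorem}

The Veronese surface and the Clifford torus, respectively, show that neither statement holds with $\varepsilon=0$.

\begin{proof}
For $t<-\frac14$ let $r=\sqrt{-4t}$ and $F(\cdot,t)=r\,G(\cdot,-\frac12\log r)$. Then $\partial_tF=r^{-1}(H-2G)$, which is the mean curvature vector $H_F$ of $F$ in $\R^{3+k}$. So $F$ is a compact ancient solution of codimension $k+1$, and
\[
\frac{|h_F|^2}{|H_F|^2}=\frac{|h|^2+2}{|H|^2+4}.
\]
This ratio is at most $\frac56-\frac\varepsilon3$ in case (1), and at most $1-\frac\varepsilon2$ in case (2). After a translation in time, Theorem \ref{thm_main} shows that $F$ is totally umbilic. Hence so is $G$, and the claim follows.
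\end{proof}

\begin{thebibliography}{LNZ25}

\bibitem[AB10]{AB} B. Andrews and C. Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. \textbf{85} (2010), 357--395.

\bibitem[BN17]{BN} C. Baker and H. T. Nguyen, \emph{Codimension two surfaces pinched by normal curvature evolving by mean curvature flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 1599--1610.

\bibitem[Br15]{Br} P. Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. \textbf{25} (2015), 1344--1386.

\bibitem[Ca67]{Ca} E. Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. \textbf{1} (1967), 111--125.

\bibitem[Ch26]{Ch} T.-K. A. Chow, \emph{Tensorial pinching by deforming curvature cones in higher codimension mean curvature flow}, arXiv:2610.25610.

\bibitem[CM12]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.

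\bibitem[DX13]{DX} Q. Ding and Y. L. Xin, \emph{Volume growth, eigenvalue and compactness for self-shrinkers}, Asian J. Math. \textbf{17} (2013), 443--456.

\bibitem[HH16]{HH} R. Haslhofer and O. Hershkovits, \emph{Ancient solutions of the mean curvature flow}, Comm. Anal. Geom. \textbf{24} (2016), 593--604.

\bibitem[Hu90]{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[HS15]{HS} G. Huisken and C. Sinestrari, \emph{Convex ancient solutions of the mean curvature flow}, J. Differential Geom. \textbf{101} (2015), 267--287.

\bibitem[IRR26]{IRR} D. Impera, M. Rimoldi and F. Ruatta, \emph{Classification of quadratically pinched self-shrinkers in higher codimension}, arXiv:2602.19681.

\bibitem[La69]{La} H. B. Lawson, Jr., \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. \textbf{89} (1969), 187--197.

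\bibitem[LNZ25]{LNZ} T.-K. Lee, K. Naff and J. Zhu, \emph{Planarity and convexity for pinched ancient solutions of mean curvature flow}, arXiv:2504.17922.

\bibitem[LXZ19]{LXZ} L. Lei, H. Xu and E. Zhao, \emph{Ancient solution of mean curvature flow in space forms}, arXiv:1910.05496.

\bibitem[LL92]{LL} A.-M. Li and J. Li, \emph{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. \textbf{58} (1992), 582--594.

\bibitem[Ly26]{Ly} S. Lynch, \emph{The planarity estimate in dimensions five and six}, arXiv:2609.39330.

\bibitem[LN21]{LN} S. Lynch and H. T. Nguyen, \emph{Pinched ancient solutions to the high codimension mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:1709.09697.

\bibitem[Mo58]{Mo} C. B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I}, Amer. J. Math. \textbf{80} (1958), 198--218.

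\bibitem[M\v S95]{MS} S. M\"uller and V. \v Sver\'ak, \emph{On surfaces of finite total curvature}, J. Differential Geom. \textbf{42} (1995), 229--258.

\bibitem[Na22]{Na} K. Naff, \emph{A planarity estimate for pinched solutions of mean curvature flow}, Duke Math. J. \textbf{171} (2022), 443--482.

\bibitem[NW07]{NW} L. Ni and B. Wu, \emph{Complete manifolds with nonnegative curvature operator}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3021--3028.

\bibitem[RS17]{RS} S. Risa and C. Sinestrari, \emph{Ancient solutions of geometric flows with curvature pinching}, arXiv:1710.00361.

\bibitem[Ru26]{Ru} F. Ruatta, \emph{Planarity estimates and classification of ancient flows at the Andrews--Baker threshold}, arXiv:2610.39877.

\bibitem[Sm05]{Sm} K. Smoczyk, \emph{Self-shrinkers of the mean curvature flow in arbitrary codimension}, Int. Math. Res. Not. (2005), 2983--3004.

\bibitem[Wh03]{Wh} B. White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. \textbf{16} (2003), 123--138.

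\end{thebibliography}

\end{document}
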